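\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\RR}{\mathbf{R}}
\newcommand*{\NN}{\mathbf{N}}
\newcommand*{\ZZ}{\mathbf{Z}}
\newcommand*{\CC}{\mathbf{C}}
\newcommand*{\QQ}{\mathbf{Q}}
\newcommand*{\GG}{\mathbf{G}}
\newcommand*{\TT}{\mathbf{T}}
\newcommand*{\SL}{\mathbf{SL}}
\newcommand*{\GL}{\mathbf{GL}}
\newcommand*{\PSL}{\mathbf{PSL}}
\newcommand*{\PGL}{\mathbf{PGL}}
\newcommand*{\SO}{\mathbf{SO}}
\newcommand*{\fg}{\mathfrak g}
\newcommand*{\fh}{\mathfrak h}
\newcommand*{\fp}{\mathfrak p}
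\newcommand*{\se}{\subseteq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}

\title{Lie groups as dense permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which connected Lie groups are isomorphic to dense subgroups of the permutation group of a countable set. They are the centre-free simple groups, with an explicit list of exceptions in types $B$, $C$, $F_4$ and $G_2$. In particular, $\SO(3)$, $\PSL_n(\RR)$ and $\PSL_n(\CC)$ act highly transitively on a countable set. The same groups embed densely in the unitary group of Hilbert space and in several other large Polish groups.
\end{abstract}

\maketitle

\section{Introduction}
An action on an infinite set is \textbf{highly transitive} if every bijection between two finite subsets is induced by a group element. A group has a faithful action of this kind on a countable set exactly when it is isomorphic to a dense subgroup of $\Sym(\NN)$, for the topology of pointwise convergence.

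Ulam asked whether each Lie group is, as an abstract group, a subgroup of $\Sym(\NN)$~\cite[II.7]{Ulam}. The linear case is due to Thomas~\cite{Thomas}, see also~\cite{Kallman,EC}. The general case has just been settled by Monod and Thom~\cite{MT}. The next question is what such actions can look like. For simple groups, the known ones are very special. Their point stabilisers consist of matrices over a valuation ring, so that each orbit carries an invariant non-Archimedean distance with infinitely many values (Remark~\ref{rem:val}). One might therefore expect a rigidity theorem, saying that all countable actions have this origin. We prove that the truth lies at the opposite extreme.

Call a real simple Lie algebra \textbf{obstructed} if it is one of the following:
\begin{itemize}
\item $\mathfrak{so}(p,q)$ with $p+q$ odd and $p,q\geq2$, or $\mathfrak{sp}_{2n}(\RR)$ with $n\geq2$;
\item the split real form of $F_4$ or of $G_2$;
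\item a complex algebra of type $B_n$ or $C_n$ with $n\geq 2$, or of type $F_4$ or $G_2$.
\end{itemize}

\begin{ithm}\label{thm:main}
A connected Lie group is isomorphic to a dense subgroup of $\Sym(\NN)$ if and only if it has trivial centre and its Lie algebra is simple and not obstructed.
\end{ithm}

Among centre-free simple groups, this covers all compact groups, all groups of real rank one and all groups of type $A$, $D$ or $E$. Throughout, Lie groups are second countable and embeddings are not required to be continuous.

The list has a conceptual explanation. A \textbf{mixed identity} of a group $G$ is a non-trivial word $w\in G*\langle x\rangle$ such that $w(g)=e$ for all $g\in G$. If there is none, then $G$ is \textbf{mixed-identity-free}.

\begin{ithm}\label{thm:LC}
Let $G$ be a locally compact group that is not totally disconnected. Then $G$ is isomorphic to a dense subgroup of $\Sym(\NN)$ if and only if it is mixed-identity-free. In that case, $G$ is an open subgroup of the automorphism group of a simple Lie algebra.
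\end{ithm}

The non-linear groups at the heart of~\cite{MT} have a centre and thus cannot be dense in $\Sym(\NN)$. The next theorem shows that they can be dense in the centraliser of that centre. It also shows that $\Sym(\NN)$ is only one of many possible closures. For a countable group $D$, we write $D\wr\Sym(\NN)$ for the Polish group $D^\NN\rtimes\Sym(\NN)$.

\begin{ithm}\label{thm:other}
Let $G$ be a connected simple Lie group with centre $Z$ whose Lie algebra is not obstructed.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $G$ embeds densely in $D\wr\Sym(\NN)$ for every countable group $D$ containing $Z$ as a central subgroup.
\item If $Z$ is trivial, then $G$ embeds densely in the unitary group of $\ell^2$, in the group of measure-preserving transformations of $[0,1]$, in the homeomorphism group of the Cantor set and in the automorphism group of the random graph.
\end{enumerate}
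\end{ithm}

Each of these groups has its usual Polish topology. For instance, the universal cover of $\SL_2(\RR)$ is dense in $\ZZ\wr\Sym(\NN)$, and every unitary operator on $\ell^2$ is a strong limit of elements of one fixed copy of $\SO(3)$.

We also obtain subgroups of countable index that are quite unlike congruence subgroups.

\begin{icor}\label{cor:max}
Let $G$ be a centre-free connected simple Lie group whose Lie algebra is not obstructed. Every countable subgroup of $G$ lies in a maximal subgroup $H$ of countable index such that $H$ contains a conjugate of every finitely generated subgroup of $G$. The action on $G/H$ can be taken to be highly transitive, and it preserves a mean.
\end{icor}

\subsection{Strategy of the proof}
Highly transitive actions have been studied mostly for countable groups. They exist for non-abelian free groups~\cite{McDonough}, for acylindrically hyperbolic groups with trivial finite radical~\cite{HO} and for many groups acting on trees~\cite{FLMS}. Hull and Osin~\cite{HO} found that mixed identities are an obstruction, and their argument gives the necessity in Theorem~\ref{thm:LC}. The mixed identities of simple algebraic groups were studied by Tomanov~\cite{Tomanov} and Gordeev~\cite{Gordeev}.

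For a countable group, one typically builds the action in countably many steps, each time using some freedom to realise one more finite bijection. A Lie group has too many elements to be treated one at a time. A valuation deals with all of them at once, but the freedom is then lost. We need a construction that takes care of uncountably many elements at each step and still leaves a free choice for the next step.

\medskip
As in~\cite{MT}, we write group elements as analytic functions of finitely many members of a transcendence basis of $\RR$. In~\cite{MT}, those members are then sent to Puiseux series near rational approximations. Instead, we keep them as variables and \emph{identify two variables when they lie in the same dyadic interval}. This produces countable quotients of larger and larger subgroups. These subgroups are not required to have countable index. The countable set is assembled by inducing actions from one quotient to the next, and a free generator can be inserted at each step.

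To state this precisely, let $Z$ be a central subgroup of a group $Q$ and let $Z\leq P\leq Q$. We say that $t\in Q$ is \textbf{free from $P$ over $Z$} if the homomorphism $P*_Z(Z\times\ZZ)\to Q$ sending the generator of $\ZZ$ to $t$ is injective.

\begin{ithm}\label{thm:tower}
Let $G$ be a Lie group with semisimple Lie algebra, and assume that the kernel $Z$ of its adjoint representation is central. Let $\Lambda$ be a countable subgroup containing $Z$. There are subgroups
\[
\Lambda\leq G_0\leq G_1\leq\cdots\qquad\text{with}\qquad \bigcup_n G_n=G
\]
and homomorphisms $\pi_n\colon G_n\to Q_n$ onto countable groups such that:
\begin{enumerate}[label=\normalfont(\roman*)]
\item on $G_n$, the map $\pi_n$ factors through $\pi_{n+1}$;\label{t:factor}
\item each $\pi_n$ is injective on $\Lambda$, and if $g\neq e$ then $\pi_n(g)\neq e$ for all large $n$;\label{t:sep}
\item if $G/Z$ is mixed-identity-free, then for each $n$ there is $t_n\in G_{n+1}$ such that $\pi_{n+1}(t_n)$ is free from $\pi_{n+1}(G_n)$ over $Z$.\label{t:free}
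\end{enumerate}
\end{ithm}

\noindent
In~\ref{t:free} and below, $Z$ is identified with its image in each $Q_n$. We prove Theorem~\ref{thm:tower} in Section~\ref{sec:tower} and derive the dense embeddings in Section~\ref{sec:dense}. Section~\ref{sec:identities} determines which groups satisfy a mixed identity.

\subsection*{AI disclosure:} This article was written by an AI system, with~\cite{MT} as its starting point.

\section{Proof of Theorem \texorpdfstring{\ref{thm:tower}}{5}}\label{sec:tower}
Let $G$, $Z$ and $\Lambda$ be as in the theorem and let $\fg$ be the Lie algebra of $G$. Fix a basis of $\fg$. Then $\Aut(\fg)$ is a subgroup of $\GL_d(\RR)$, defined by polynomial equations over the field generated by the structure constants. All subfields of $\RR$ considered in this section are countable and contain these constants. Since $\fg$ is semisimple, $\Ad\colon G\to\Aut(\fg)$ is a covering of an open subgroup, and $Z$ is discrete and countable.

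\subsection{Algebraic branches}
For a subfield $F\se\RR$, let $G[F]$ be the set of all $g\in G$ such that the entries of $\Ad(g)$ are algebraic over $F$. It is a countable subgroup containing $Z$.

A \textbf{box} is a product $U\se\RR^q$ of $q\geq0$ open intervals. An \textbf{$F$-function} on $U$ is a real-analytic function that is algebraic over $F(z_1,\dots,z_q)$. An \textbf{$F$-map} is a real-analytic map $f\colon U\to G$ such that the entries of $\Ad\circ f$ are $F$-functions.

Parts \ref{l:generic} and \ref{l:branch} of the next lemma are the facts about generic points that are used in~\cite[\S2.2]{MT}. There, the first of them is credited to Parusi\'nski and Rond~\cite{PR}.

\begin{lem}\label{lem:maps}
Let $F\se\RR$ be a subfield, $U\se\RR^q$ a box and $\xi\in U$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The $F$-maps on $U$ form a countable group under pointwise multiplication.\label{l:count}
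\item If $f$ is an $F$-map on $U$, then $f(\xi)\in G[F(\xi)]$.\label{l:value}
\end{enumerate}
Assume now that the coordinates of $\xi$ are algebraically independent over $F$.
\begin{enumerate}[label=\normalfont(\roman*),resume]
\item If $f$ is an $F$-map on $U$ with $f(\xi)=e$, then $f$ is constant.\label{l:generic}
\item Every $g\in G[F(\xi)]$ equals $f(\xi)$ for some $F$-map $f$ on a box containing $\xi$.\label{l:branch}
\end{enumerate}
\end{lem}

\begin{proof}
\ref{l:count} The analytic functions on $U$ form an integral domain. Hence the $F$-functions form a countable subring, which contains the inverses of its nowhere vanishing elements. An $F$-map $f$ is determined by $\Ad\circ f$ and one value, for which there are countably many choices.

\ref{l:value} Let $h$ be an $F$-function, say $P(z,h(z))=0$ with $P\in F[z,y]$ non-zero. Choose $v\in\QQ^q$ such that the polynomial $P(\xi+\tau v,y)$ in $\tau$ and $y$ is non-zero. Divide it by the highest possible power of $\tau$, substitute $y=h(\xi+\tau v)$ and let $\tau\to0$. This gives a non-trivial equation for $h(\xi)$ over $F(\xi)$.

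\ref{l:generic} Let $h$ be a non-zero $F$-function. Dividing $P$ by a power of $y$, we can assume $P(z,0)\neq0$. Then $P(\xi,0)\neq0$ by independence, and so $h(\xi)\neq0$. Applied to the entries of $\Ad\circ f-\mathrm{Id}$, this shows that $f$ takes its values in the discrete group $Z$.

\ref{l:branch} Each entry of $\Ad(g)$ is a simple root of its minimal polynomial over $F(\xi)$. By the implicit function theorem, it is the value at $\xi$ of an $F$-function on a small box. The resulting matrix of $F$-functions satisfies the equations of $\Aut(\fg)$ at $\xi$, and hence everywhere by the preceding paragraph. On a smaller box, it lifts to an analytic map $f$ into $G$ with $f(\xi)=g$.
\end{proof}

\subsection{Free elements}
A word in $G*\langle x\rangle$ that does not lie in $G$ can be written as
\begin{equation}\label{eq:word}
w=c_0x^{k_1}c_1\cdots c_{m-1}x^{k_m}c_m,\qquad m\geq1,\quad k_i\neq0,
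\end{equation}
where $c_i\in G$ and the interior constants $c_1,\dots,c_{m-1}$ are non-trivial. The same holds in an amalgam $P*_Z(Z\times\langle x\rangle)$, with interior constants outside $Z$. Conversely, all such words are non-trivial.

\begin{lem}\label{lem:normal}
Let $N$ be a non-trivial normal subgroup of a mixed-identity-free group $M$. Then no non-trivial word in $M*\langle x\rangle$ is identically $e$ on $N$. In particular, $N$ is mixed-identity-free.
\end{lem}

\begin{proof}
Let $a\in N$ be non-trivial and set $y=xax^{-1}\cdot x^2ax^{-2}$. The word $y$ maps $M$ into $N$. For $k\neq0$, the reduced form of $y^k$ begins and ends with a non-zero power of $x$. Thus, if $w$ is non-trivial, then so is $w(y)$.
\end{proof}

\begin{lem}\label{lem:free}
If $G/Z$ is mixed-identity-free and $Z\leq\Gamma\leq G$ with $\Gamma$ countable, then some $t\in G$ is free from $\Gamma$ over $Z$.
\end{lem}

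\begin{proof}
Let $w$ be as in~\eqref{eq:word}, with constants in $\Gamma$ and interior constants outside $Z$. Apply Lemma~\ref{lem:normal} to the identity component of $G/Z$. It shows that $w$ is not identically $e$ on the identity component $G^0$. By analyticity, the closed set $\{t\in G^0:w(t)=e\}$ has empty interior. There are countably many such $w$, and Baire's theorem applies.
\end{proof}

\subsection{Identifying the variables}
Choose a countable field $F_0\se\RR$ with $\Lambda\leq G[F_0]$. If $G/Z$ is mixed-identity-free, use Lemma~\ref{lem:free} to choose inductively an element $t_n$ that is free from $G[F_n]$ over $Z$, and a countable field $F_{n+1}\supseteq F_n$ with $t_n\in G[F_{n+1}]$. Otherwise let $F_n=F_0$ for all $n$.

Let $T$ be a transcendence basis of $\RR$ over $\bigcup_nF_n$. Write $\mathcal D_n$ for the set of intervals $(j2^{-n},(j+1)2^{-n})$ with $j\in\ZZ$. Every $X\in T$ is irrational, so it lies in a unique interval $I_n(X)\in\mathcal D_n$. For a tuple $\xi=(X_1,\dots,X_q)$ of distinct elements of $T$, let
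\[
U_n(\xi)=I_n(X_1)\times\cdots\times I_n(X_q).
\]
We define
\[
G_n=\bigl\{f(\xi):\ \xi\text{ is such a tuple and $f$ is an $F_n$-map on }U_n(\xi)\bigr\}.
\]
Any two elements of $G_n$ can be written with the same tuple, by adding unused variables and reordering. Hence $G_n$ is a subgroup. It contains $G[F_n]$, which corresponds to $q=0$. Restricting maps to smaller boxes shows $G_n\leq G_{n+1}$. By Lemma~\ref{lem:maps}\ref{l:branch}, every $g\in G$ is the value at some $\xi$ of an $F_m$-map on some box. That box contains $U_n(\xi)$ for large $n$, and so $G=\bigcup_nG_n$.

Now let $\Omega_n=\prod_{I\in\mathcal D_n}I$, with coordinates $z_I\in I$. For $g=f(\xi)\in G_n$, we define a map $\pi_n(g)\colon\Omega_n\to G$ by
\[
\pi_n(g)(z)=f\bigl(z_{I_n(X_1)},\dots,z_{I_n(X_q)}\bigr).
\]
This formula is unaffected by unused variables. For a given $\xi$, the map $f$ is determined by $g$, according to Lemma~\ref{lem:maps}\ref{l:generic}. Therefore $\pi_n$ is a well-defined homomorphism into the group of all maps $\Omega_n\to G$. Its image $Q_n$ is countable: there are countably many tuples of intervals, and countably many $F_n$-maps on each box.

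\medskip
We verify~\ref{t:factor}. Let $g=f(\xi)\in G_n$, and for $k\in\{n,n+1\}$ consider the linear subspace
\[
L_k=\{z\in\RR^q:\ z_i=z_j\text{ whenever }I_k(X_i)=I_k(X_j)\}.
\]
Then $\pi_k(g)=e$ if and only if $f=e$ on $L_k\cap U_k(\xi)$. The set $L_{n+1}\cap U_{n+1}(\xi)$ is a non-empty open subset of the convex set $L_{n+1}\cap U_n(\xi)$. Thus, if $\pi_{n+1}(g)=e$, then $f=e$ on all of $L_{n+1}\cap U_n(\xi)$ by analyticity. Since $L_n\se L_{n+1}$, we conclude $\pi_n(g)=e$.

For~\ref{t:sep}, note that $\pi_n$ sends each element of $G[F_n]$ to the corresponding constant map. So it is injective on $\Lambda$. Moreover, for any $g=f(\xi)$ the intervals $I_n(X_i)$ are distinct when $n$ is large, and then $g$ is one of the values of $\pi_n(g)$.

For~\ref{t:free}, consider a word $w$ as in~\eqref{eq:word} with constants $c_i\in\pi_{n+1}(G_n)$ and interior constants outside $Z$. The $c_i$ are analytic maps of finitely many coordinates of $\Omega_{n+1}$. If $c_i$ takes values in the discrete group $Z$ on a non-empty open set, then it is a constant element of $Z$. Hence there is a point $z$ with rational coordinates at which $c_i(z)\notin Z$ for all $0<i<m$. Each $c_i$ comes from an $F_n$-map, so $c_i(z)\in G[F_n]$ by Lemma~\ref{lem:maps}\ref{l:value}. The value at $z$ of $w(\pi_{n+1}(t_n))$ is
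\[
c_0(z)\,t_n^{k_1}\,c_1(z)\cdots t_n^{k_m}\,c_m(z),
\]
which is non-trivial by the choice of $t_n$. This proves Theorem~\ref{thm:tower}.\qed

\section{Dense embeddings}\label{sec:dense}
\subsection{Five homogeneous structures}
Let $Z$ be a countable abelian group and let $X$ be one of the following structures.
\begin{enumerate}[label=(\alph*)]
\item A free right $D$-set with a countable infinity of orbits, where $D$ is a countable group containing $Z$ as a central subgroup.\label{s:set}
\item The random graph.\label{s:graph}
\item The countable atomless Boolean algebra.\label{s:bool}
\item The Hilbert space $\ell^2$.\label{s:hilb}
\item The measure algebra of $[0,1]$.\label{s:meas}
\end{enumerate}
With the topology of pointwise convergence, the groups $\Aut(X)$ are those of Theorem~\ref{thm:other}. In case~\ref{s:set}, all actions on $X$ are understood to be such that $z\in Z$ acts by right multiplication by $z\in D$. In the other cases, we assume that $Z$ is trivial.

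We use three properties of $X$. The first two are classical.
\begin{enumerate}
\item[(H)] Every isomorphism between finitely generated substructures extends to an automorphism of $X$.
\item[(U)] The union of an increasing sequence of copies of $X$, completed in cases \ref{s:hilb} and~\ref{s:meas}, is a copy of $X$.
\item[(I)] Let $Z\leq P\leq Q$ be countable groups with $Z$ central. Every action of $P$ on $X$ embeds $P$-equivariantly into a faithful action of $Q$ on a copy of $X$.
\end{enumerate}

Property (I) comes from induction. In case~\ref{s:set}, take $(Q\times_PX)\sqcup(Q\times_ZD)$. In case~\ref{s:graph}, start from the graph $Q\times_PX$, which is a disjoint union of copies of $X$, and add a free orbit of isolated vertices. For each finite set of vertices, add a new vertex adjacent exactly to that set. Repeating this last operation countably many times gives a copy of the random graph, on which $Q$ still acts. In case~\ref{s:hilb}, take the sum of the induced representation and the regular representation.

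In cases \ref{s:bool} and~\ref{s:meas}, realise the action of $P$ on a Cantor set, respectively a standard probability space, denoted by $Y$. Let $Q$ act by translation on
\[
\{\phi\colon Q\to Y:\ \phi(pq)=p\,\phi(q)\text{ for all }p\in P,\ q\in Q\}\times\{0,1\}^Q,
\]
with the product topology, respectively the product measure. The $P$-equivariant surjection onto $Y$ given by $\phi\mapsto\phi(e)$ induces the required embedding of algebras.

\subsection{The construction}
\begin{thm}\label{thm:dense}
Let $G$ and $Z$ be as in Theorem~\ref{thm:tower}, with $G/Z$ mixed-identity-free, and let $X$ be as above. Then $G$ is isomorphic to a dense subgroup of $\Aut(X)$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:tower}. We construct copies $X_0\se X_1\se\cdots$ of $X$ and faithful actions of $Q_n$ on $X_n$, such that the inclusion $X_n\se X_{n+1}$ is $G_n$-equivariant. The first action is obtained by applying (I) to $Z\leq Q_0$.

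Suppose that $X_n$ has been constructed, and let $\tau_n\in\Aut(X_n)$ be arbitrary. By Theorem~\ref{thm:tower}\ref{t:factor}, the action of $G_n$ on $X_n$ factors through $P_n=\pi_{n+1}(G_n)$. Note that $\tau_n$ commutes with $Z$. By~\ref{t:free}, the action therefore extends to the subgroup
\[
\langle P_n,\pi_{n+1}(t_n)\rangle\cong P_n*_Z(Z\times\ZZ)
\]
of $Q_{n+1}$, with $\pi_{n+1}(t_n)$ acting as $\tau_n$. Applying (I) to this subgroup gives $X_{n+1}$. In the resulting action, $t_n$ preserves $X_n$ and acts on it as $\tau_n$.

Let $X_\infty$ be the union of the $X_n$, completed if necessary. It is a copy of $X$ by (U). An element of $G_n$ acts compatibly on all $X_m$ with $m\geq n$, and hence on $X_\infty$. Since any two elements of $G$ lie in a common $G_n$, we obtain a homomorphism $G\to\Aut(X_\infty)$. It is injective by~\ref{t:sep}.

\medskip
It remains to choose the $\tau_n$. Call two finite tuples in a copy of $X$ \emph{matched} if an automorphism of that copy sends the first to the second. By (H), this does not depend on the copy in which we view them. When $X_n$ has been constructed, choose a countable dense set of matched pairs of each length in $X_n$, and add these pairs to a list. At each step we treat one pair $(a,b)$ from the list, by choosing $\tau_n$ with $\tau_na=b$. The order of treatment is arranged so that every pair on the list is eventually treated.

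Let now $\sigma\in\Aut(X_\infty)$ and let $a$ be a finite tuple in $X_\infty$. In the three discrete cases, the pair $(a,\sigma a)$ is on the list, so some $t_n$ agrees with $\sigma$ on $a$. In case~\ref{s:hilb}, it suffices to consider orthonormal tuples $a$. Both $a$ and $\sigma a$ can be approximated by orthonormal tuples in some $X_n$, and these are matched. In case~\ref{s:meas}, it suffices to consider finite partitions $a$. Both $a$ and $\sigma a$ can be approximated by partitions in some $X_n$ with the same measures as $a$, and these are matched too. Since automorphisms are isometries, in both cases $\sigma a$ is a limit of tuples $t_na$. Thus the image of $G$ is dense.
\end{proof}

\begin{rem}\label{rem:ulam}
Let $G$ be any connected semisimple Lie group. Omit the elements $t_n$ and set
\[
X_0=Q_0,\qquad X_{n+1}=(Q_{n+1}\times_{P_n}X_n)\sqcup Q_{n+1}.
\]
This gives a faithful action of $G$ on a countable set. We thus recover, without valuations or cohomology, the case of Ulam's problem that had remained open until~\cite{MT}.
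\end{rem}

\section{Proofs of Theorems \texorpdfstring{\ref{thm:main}, \ref{thm:LC} and \ref{thm:other}}{1, 2 and 3}}\label{sec:identities}
\subsection{The obstruction}
The following lemma is due to Hull and Osin~\cite{HO}, who state it for countable groups. We recall the argument because our groups are uncountable.

\begin{lem}\label{lem:HO}
Let $G$ be a dense subgroup of $\Sym(\NN)$ whose non-trivial elements all have infinite support. Then $G$ is mixed-identity-free.
\end{lem}

\begin{proof}
Consider a word $w=c_\ell x^{\epsilon_\ell}\cdots c_1x^{\epsilon_1}c_0$, where $\ell\geq1$ and $\epsilon_i=\pm1$, and where $c_i\neq e$ whenever $\epsilon_{i+1}=-\epsilon_i$. Pick any point $p_0$ and let $q_0=c_0p_0$. Choose successively points $p_i$ and $q_i=c_ip_i$ that differ from all the earlier points, with $q_i\neq p_i$ if $c_i\neq e$. This is possible since supports are infinite.

The requirements $x^{\epsilon_i}q_{i-1}=p_i$ define a partial injection with $\ell$ points in its domain. Indeed, two of them involve a common point only if they are consecutive and $c_i=e$, and then $\epsilon_i=\epsilon_{i+1}$. Some $g\in G$ extends this partial injection, and $w(g)p_0=q_\ell\neq p_0$.
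\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LC}]
Suppose that $G$ is dense in $\Sym(\NN)$. Its finitely supported elements form a countable normal subgroup $N$. The connected group $G^0$ centralises $N$, since its conjugation orbits in $N$ are connected and countable. If $N$ contained some $f\neq e$, then by density it would contain all conjugates of $f$ in $\Sym(\NN)$. These have trivial centraliser, which contradicts $G^0\neq\{e\}$. So Lemma~\ref{lem:HO} applies.

Conversely, suppose that $G$ is mixed-identity-free. Then so is $G^0$, by Lemma~\ref{lem:normal}. In such a group, two non-trivial normal subgroups never commute, because otherwise some $[a,xbx^{-1}]$ would be a mixed identity.

By the Gleason--Yamabe theorem~\cite{MZ}, there is a compact normal subgroup $K\neq G^0$ of $G^0$ such that $G^0/K$ is a Lie group. By Iwasawa's theorem~\cite[Theorem~2]{Iwasawa}, a connected group is the product of any compact normal subgroup with its centraliser. Hence the centraliser of $K$ is non-trivial, and so $K$ is trivial. The Lie group $G^0$ has no non-trivial abelian normal subgroup, so it is semisimple with trivial centre. It has only one simple factor, and its centraliser in $G$ is trivial.

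Thus conjugation embeds $G$ into $\Aut(\fg)$, where $\fg$ is the Lie algebra of $G^0$. The image of $G^0$ is the identity component, which has finite index. So $G$ is an open subgroup of $\Aut(\fg)$. Now apply Theorem~\ref{thm:dense} with $Z$ and $D$ trivial.
\end{proof}

Theorems \ref{thm:main} and~\ref{thm:other} follow from Theorems \ref{thm:LC} and~\ref{thm:dense} together with the next proposition.

\begin{prop}\label{prop:MIF}
A centre-free connected simple Lie group is mixed-identity-free if and only if its Lie algebra is not obstructed.
\end{prop}

For complex groups this goes back to Tomanov~\cite{Tomanov}, and the role of the special elements used below was analysed by Gordeev~\cite{Gordeev}. We give a full proof, since we need to know what happens for each real form.

\subsection{Notation}
Let $G$ be the group and $\fg$ its Lie algebra. Let $\fh=\fg$ if $\fg$ is complex, and $\fh=\fg\otimes\CC$ otherwise. Then $G$ is Zariski dense in the adjoint complex group $\GG$ of the simple algebra $\fh$. Fix a maximal torus $\TT\leq\GG$ and denote the Killing form of $\fh$ by $\kappa$. When there is only one root length, all roots count as short. We repeatedly use the following consequence of Borel's fixed point theorem:
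\begin{equation}\label{eq:borel}
\parbox{0.82\textwidth}{a non-zero Zariski closed $\TT$-stable cone of nilpotent elements of $\fh$ contains a root vector for $\TT$.}
\end{equation}

Suppose that there are two root lengths. The subgroup $A\leq\TT$ on which all long roots are trivial is finite and non-trivial. It is $\ZZ/2$ in type $B_n$, $(\ZZ/2)^{n-1}$ in type $C_n$, $(\ZZ/2)^2$ in type $F_4$ and $\ZZ/3$ in type $G_2$.

If moreover $\fg$ is a real form of $\fh$, then its Cartan involution $\theta$ is inner, because $\fh$ has no outer automorphisms. We then take for $\TT$ the complexification of a compact maximal torus of $G$, so that $\theta\in\TT$. Let $\fp\se\fh$ be the $(-1)$-eigenspace of $\theta$. It is the sum of the non-compact root spaces; see~\cite[Chapter~VI]{Knapp} for these facts.

All non-compact roots are short if and only if $\theta\in A$. The fixed algebras of the involutions in $A$ are $\mathfrak{so}_{2n}$ in type $B_n$, the algebras $\mathfrak{sp}_{2p}\oplus\mathfrak{sp}_{2q}$ in type $C_n$, and $\mathfrak{so}_9$ in type $F_4$. Hence $\theta\in A$ exactly when $\fg$ is compact or is one of $\mathfrak{so}(2n,1)$, $\mathfrak{sp}(p,q)$, $\mathfrak f_{4(-20)}$. In other words, \emph{a real form is obstructed if and only if it has a non-compact long root.}

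\subsection{Groups without mixed identities}
Let $V$ be the irreducible $\GG$-module whose highest weight is the dominant short root $\lambda$. It carries a non-degenerate invariant symmetric bilinear form $B$. Let $C\se V$ be the cone of highest weight vectors, for all Borel subgroups, and let
\[
S=\{c\in\GG:\ B(cv,v)=0\text{ for all }v\in C\}.
\]
This set is Zariski closed and invariant under conjugation.

\begin{lem}\label{lem:S1}
If $S\cap G=\{e\}$, then $G$ is mixed-identity-free.
\end{lem}

\begin{proof}
Let $w$ be as in~\eqref{eq:word} and let $\epsilon_i$ be the sign of $k_i$. Choose vectors $v^\pm$ of weights $\pm\lambda$ with $B(v^+,v^-)=1$, and set $E^\pm(u)=B(v^\mp,u)v^\pm$. Let $a\colon\CC^\times\to\TT$ be a regular dominant cocharacter and let $N=\langle\lambda,a\rangle>0$. As $\tau\to\infty$, the operator $\tau^{-N|k_i|}a(\tau)^{k_i}$ on $V$ tends to $E^{\epsilon_i}$. Hence, for $g\in\GG$,
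\[
\tau^{-N\sum|k_i|}\;w\bigl(ga(\tau)g^{-1}\bigr)\longrightarrow c_0\,gE^{\epsilon_1}g^{-1}\,c_1\cdots gE^{\epsilon_m}g^{-1}\,c_m.
\]
The limit is non-zero provided that
\[
B\bigl(gv^{-\epsilon_i},\,c_i\,gv^{\epsilon_{i+1}}\bigr)\neq0\qquad(0<i<m).
\]
Each of these open conditions holds for some $g$. If $\epsilon_{i+1}=-\epsilon_i$, this is because $c_i\notin S$. If $\epsilon_{i+1}=\epsilon_i$, choose $g$ such that $g^{-1}c_ig$ lies in a Borel subgroup fixing the line through $v^{\epsilon_i}$. Since $\GG$ is irreducible, some $g$ satisfies all the conditions. Thus $w$ is unbounded on $\GG$. By Zariski density, it is not identically $e$ on $G$.
\end{proof}

\begin{lem}\label{lem:S2}
If $\fg$ is not obstructed, then $S\cap G=\{e\}$.
\end{lem}

\begin{proof}
Let $\beta$ be a short root, $e_\beta$ a root vector and $v_-\in C$ a non-zero vector of weight $-\beta$. Under the copy of $\mathfrak{sl}_2$ attached to $\beta$, the vector $v_-$ generates an irreducible module of dimension three. Thus
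\[
v=\exp(e_\beta)v_-=v_-+v_0+v_+,
\]
where the summands are non-zero of weights $-\beta$, $0$ and $\beta$. The number $b=B(v_+,v_-)$ is non-zero because extremal weights have multiplicity one. We have $B(v,v)=B(v_-,v_-)=0$, and so $B(v_0,v_0)=-2b$. Therefore
\[
B(\exp(e_\beta)v_-,v_-)=b,\qquad B(tv,v)=b\,\bigl(\beta(t)+\beta(t)^{-1}-2\bigr)\quad(t\in\TT).
\]
The second formula shows that all short roots are trivial on $S\cap\TT$. They generate the root lattice, so $S$ contains no semisimple element other than $e$. The closure of a conjugacy class contains the semisimple parts of its elements. Hence $S$ consists of unipotent elements.

Let $\mathcal N$ be the set of nilpotent $y\in\fh$ with $\exp(y)\in S$. It is closed and $\GG$-invariant, and it is a cone since nilpotent orbits are stable under scaling. By the first formula, it contains no short root vector. If there is only one root length, then $\mathcal N=0$ by~\eqref{eq:borel}.

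Otherwise, $\fg$ is a real form all of whose non-compact roots are short. Then $\mathcal N\cap\fp=0$, again by~\eqref{eq:borel}. An element of $S\cap G$ is of the form $\exp(y)$ with $y\in\mathcal N\cap\fg$. By the Cayley transform~\cite[\S\S9.4--9.5]{CM}, every nilpotent element of $\fg$ is $\GG$-conjugate to an element of $\fp$. Thus $y=0$.
\end{proof}

\subsection{The obstructed groups}
We now assume that $\fg$ is obstructed. Let $\mathcal O\se\fh$ be the $\GG$-orbit of a long root vector. Then $\mathcal O\cup\{0\}$ is a closed cone, and the only root vectors that it contains are the long ones. There is a constant $c\neq0$ such that
\begin{equation}\label{eq:extremal}
[v,[v,y]]=c\,\kappa(v,y)\,v\qquad(v\in\mathcal O,\ y\in\fh),
\end{equation}
as one checks for $v$ a long root vector. Choose $s\in A$ of order $2$, or of order $3$ in type $G_2$.

\begin{lem}\label{lem:small}
We have $\kappa(sv,v)=0$ for all $v\in\mathcal O$.
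\end{lem}

\begin{proof}
Suppose first that $s$ has order $2$ and that $\kappa(sv,v)\neq0$. By~\eqref{eq:extremal}, the vectors $v$, $sv$ and $[v,sv]$ form a basis of a copy of $\mathfrak{sl}_2$. The plane spanned by $v-sv$ and $[v,sv]$ lies in the $(-1)$-eigenspace of $s$. Every plane in $\mathfrak{sl}_2$ contains a non-zero nilpotent element, and that element is conjugate to $v$. So the eigenspace meets $\mathcal O$. By~\eqref{eq:borel}, it contains a long root vector. This is impossible since $s\in A$.

In type $G_2$, decompose $\fh=\fh_0\oplus\fh_+\oplus\fh_-$ according to the eigenvalues $1,\omega,\omega^2$ of $s$. Here $\fh_0=\mathfrak{sl}_3$, and $\fh_\pm$ are its two irreducible modules of dimension three. Write $v=v_0+v_++v_-$ accordingly. The weights of the seven-dimensional module $V$ are $0$ and the short roots. They pair with long coroots to $0$ or $\pm1$, so $v^2=0$ on $V$. A non-zero vector $u\in V$ of weight $0$ is killed by $\fh_0$, and $\fh_\pm u$ are the two other eigenspaces of $s$ in $V$. These are isotropic and dual to each other. Therefore
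\[
0=-B(v^2u,u)=B(vu,vu)=2B(v_+u,v_-u).
\]
The pairing $B(y_+u,y_-u)$ on $\fh_+\times\fh_-$ is non-zero and $\fh_0$-invariant, so it is a non-zero multiple of $\kappa$. Hence $\kappa(v_+,v_-)=0$. It follows that $\kappa(sv,v)=\kappa(v_0,v_0)=\kappa(v,v)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:MIF}]
Lemmas \ref{lem:S1} and~\ref{lem:S2} give one direction. Let $\fg$ be obstructed. We claim that $s\in G$ and that $\fg$ contains some $v\in\mathcal O$. This is clear if $\fg$ is complex. Otherwise, $s$ has finite order and so lies in the compact torus. Moreover, the copy of $\mathfrak{sl}_2$ attached to a non-compact long root meets $\fg$ in a copy of $\mathfrak{sl}_2(\RR)$. Any non-zero nilpotent element of the latter lies in $\mathcal O$.

In $G*\langle x\rangle$, let $y=x\exp(v)x^{-1}$ and $y'=sys^{-1}$. These two elements generate a free group of rank two, because $\exp(v)$ has infinite order and $s\neq e$. Hence the word
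\begin{equation}\label{eq:identity}
w=[[y,y'],y]
\end{equation}
is non-trivial. For $x=g\in G$, the values of $y$ and $y'$ are the exponentials of $gv$ and $sgv$. By Lemma~\ref{lem:small} and~\eqref{eq:extremal}, these two vectors generate a nilpotent Lie algebra of class at most two. Thus $w(g)=e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Let $\Lambda$ be the given countable subgroup and use it in Theorem~\ref{thm:tower}. We run the proof of Theorem~\ref{thm:dense} with $D$ trivial, adding to each $X_n$ a new point $x_n$ fixed by $Q_n$. The resulting action is highly transitive, and $x_n$ is fixed by $G_n$. The stabiliser $H$ of $x_0$ contains $\Lambda$, and it is maximal because the action is primitive. Every finitely generated subgroup lies in some $G_n$, so it is conjugate into $H$. Any weak-$*$ cluster point of the Dirac masses at the points $x_n$ is an invariant mean.
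\end{proof}

\begin{rem}\label{rem:val}
Let $G$ be a connected simple Lie group. The traces of the matrices $\Ad(g)$ fill an interval, and an interval generates $\RR$ additively. Suppose that $H<G$ acts on $\fg$ by matrices over the ring of a non-trivial valuation, as for the subgroups of countable index constructed in~\cite{Thomas,MT}. Then the least valuation of an entry of $\Ad(g^{-1}h)$ is an invariant function of the pair $(gH,hH)$. It is unbounded below, so $G$ has infinitely many orbits on pairs.

By contrast, the subgroup $H$ of Corollary~\ref{cor:max} has the same traces as $G$. It is therefore not conjugate to a group of matrices over any proper subring of $\RR$.
\end{rem}

\begin{rem}
Theorem~\ref{thm:dense} uses only the conclusions of Theorem~\ref{thm:tower}. These pass to any subgroup of $G$ that contains $Z$ and in which the elements $t_n$ can be chosen. For example, let $K$ be an uncountable subfield of $\CC$. A matrix over $K$ whose entries are algebraically independent over a countable field of definition of $\Gamma<\PGL_n(\CC)$ is free from $\Gamma$, by Proposition~\ref{prop:MIF}. Hence $\PGL_n(K)$ embeds densely in $\Sym(\NN)$ for $n\geq2$. This applies to $K\cong\QQ_p$, and the same argument works for the profinite group $\PGL_n(\ZZ_p)$. The method needs transcendental parameters, so it says nothing about lattices such as $\PSL_3(\ZZ)$.
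\end{rem}

\begin{rem}
The word~\eqref{eq:identity} has at most $20$ occurrences of $x^{\pm1}$. By the proof of Lemma~\ref{lem:HO}, a centre-free connected group with obstructed Lie algebra has no $20$-transitive action on a countably infinite set. We have not determined the largest possible degree of transitivity for these groups.
\end{rem}

\end{document}
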